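\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{tcolorbox}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\caY}{\mathcal{Y}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\card}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\pair}{pair}
\DeclareMathOperator*{\argmax}{argmax}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
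\newtheorem{remark}[theorem]{Remark}

\title{\bf Greedy with forgetting is optimal for\\ adaptive submodular maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify optimal approximation algorithms for adaptive submodular maximization under a partition matroid.
They are greedy policies that may forget some of their observations, and we prove that beating the worst-case ratio of such policies is NP-hard.
When the parts arrive in random order, this ratio is attained by a forgetting pattern that does not depend on the instance, which gives the exact threshold for nonuniform polynomial time.
When the player chooses the order, it is the exact threshold for fixed-parameter algorithms under Gap-ETH, and when the order is prescribed, it equals $1/2$.
All three thresholds are below $0.55$, whereas the nonadaptive problem admits $1-1/e$.
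\end{abstract}

\section{Introduction}
A set function is \emph{submodular} if the marginal value of an element can only decrease as the set grows.
A monotone submodular function can be maximized within a factor $1-1/e$ under any matroid constraint~\cite{Calinescu2011}, and this factor is optimal~\cite{Feige1998}.
In machine learning the objective is seldom known in advance, so a basic question is which offline guarantees survive under uncertainty.

In \emph{online learning}, the answers have been positive.
The offline ratios are attained with sublinear approximate regret under cardinality and matroid constraints~\cite{Streeter2008,Golovin2014} and without constraints~\cite{Roughgarden2018}.
Soma~\cite{Soma2019} proved the same for the ratios of Iwata, Tanigawa, and Yoshida~\cite{Iwata2016} for \emph{$k$-submodular} functions.
These are functions on the set $(k+1)^V=\{0,1,\dots,k\}^V$ of partial labelings of a ground set $V$.
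In that setting the player chooses the labels, and the uncertainty is resolved after the solution is complete.

The other standard model of uncertainty has the same domain, but nature chooses the labels.
The player selects an element, sees its label, and then decides how to continue.
Golovin and Krause~\cite{Golovin2011} introduced \emph{adaptive submodularity} for this model, with applications to active learning, sensor placement, and viral marketing.
They showed that the greedy policy achieves $1-1/e$ under a cardinality constraint, and $1/2$ under a matroid constraint~\cite{Golovin2011m}.
The first ratio is optimal.
For matroids, $1-1/e$ is attainable when the labels are independent~\cite{Asadpour2016}, but for correlated labels the best possible ratio was left undetermined, even for partition matroids.

\subsection{Our contribution}

\begin{figure}[t]
\centering
\begin{tcolorbox}[boxrule=0pt,toprule=.5pt,bottomrule=.5pt,sharp corners]
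\begin{algorithmic}
\STATE Nature draws hidden labels $\phi\in[k]^V$ from a known prior.
\FOR{$t=1,\dots,n$}
\STATE An unvisited part $P_i$ of $V$ is visited.
\STATE The player skips it, or selects one $j\in P_i$ and observes $\phi(j)$.
\ENDFOR
\STATE The player gains $f(\bx)$, where $\bx\in(k+1)^V$ records the observed labels.
\end{algorithmic}
\end{tcolorbox}
\caption{Adaptive submodular maximization under a partition matroid.}\label{fig:protocol}
\end{figure}

We study the protocol in Figure~\ref{fig:protocol} in three models.
The order of the parts is chosen adaptively by the player (\emph{free order}, $\sF$), is uniformly random and revealed online (\emph{random order}, $\sR$), or is $P_1,\dots,P_n$ (\emph{prescribed order}, $\sP$).
Model $\sF$ is the problem of~\cite{Golovin2011m} for partition matroids.
In the other two, a part can be viewed as the menu of options for an arriving user.
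The benchmark is always the best policy in the same model.

A \emph{greedy policy with forgetting} selects from the current part an element of largest expected marginal value with respect to some \emph{subset} of its observations.
Let $\alpha_\sM$ be the worst-case ratio of the best such policy in model $\sM$ (Definition~\ref{def:alpha}).
This constant is defined without reference to computation.
We prove the following.

\begin{itemize}
\item In each model, approximation within $\alpha_\sM+\epsilon$ is NP-hard for every $\epsilon>0$ (Corollary~\ref{cor:hard}).
\item In random order, the ratio $\alpha_\sR$ is attained by a policy that evaluates one marginal value per element, and whose random pattern of forgetting depends only on $n$.
Consequently $\alpha_\sR$ is the exact threshold for nonuniform polynomial time, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$ (Theorem~\ref{thm:random}).
\item In free order, the ratio $\alpha_\sF$ is attained in time $2^{O(n^2)}$ times a polynomial.
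Under Gap-ETH, no other dependence on $n$ gives a better ratio (Theorem~\ref{thm:free}).
\item In prescribed order, $\alpha_\sP=1/2$, so the ordinary greedy policy is optimal (Theorem~\ref{thm:prescribed}).
\item We have $1/2\le\alpha_\sR,\alpha_\sF<0.55$ (Theorem~\ref{thm:055}).
\end{itemize}
The explicit hardness factors $1/2+\epsilon$ and $0.55$ hold even when the prior is given as a list and $f$ is a weighted coverage function of the observed element--label pairs.
Such a function is monotone $k$-submodular.

We do not determine the numerical values of $\alpha_\sR$ and $\alpha_\sF$.
We also leave open whether $\alpha_\sR$ can be attained uniformly, and whether $\alpha_\sF$ can be attained in polynomial time.

Our main tool is a reduction that turns any finite instance into a family of instances in which a player who cannot solve a covering problem can only play greedily with forgetting.
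The optimal elements are hidden among decoys.
Adaptive submodularity makes this difficult: information must never increase a marginal value, so a decoy must look at least as good as what it hides.
The decoys suited to one history must in turn be hidden from all other histories.
We organize this recursion by words over the set of observations, and make it terminate by a small perturbation of the objective.
The matching algorithm for random order comes from a minimax argument.

\subsection{Related work}
The closest earlier results are the greedy guarantee of Golovin and Krause~\cite{Golovin2011m} and its version for a fixed order of the parts by Tang~\cite{Tang2020}.
Golovin and Krause~\cite{Golovin2011} also proved strong inapproximability \emph{without} adaptive submodularity.
Fujii and Kashima~\cite{Fujii2016} studied adaptive submodular maximization with single elements arriving in random order.
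Papadimitriou et al.~\cite{Papadimitriou2021} studied the approximation of optimal online policies for matchings.

The plan of converting a constant-size gap instance into a hardness result follows the work of Raghavendra~\cite{Raghavendra2008} on constraint satisfaction and of Vondr\'ak~\cite{Vondrak2013} on the symmetry gap.
Our construction is different from both.
For $k$-submodular maximization with labels chosen by the player, Chen~\cite{Chen2026} recently showed that the monotone ratio $k/(2k-1)$ is optimal.
Buchbinder et al.~\cite{Buchbinder2020} gave a deterministic instance on which greedy in random order achieves at most $19/33$.
Our instance in Section~\ref{sec:bound} is in the same spirit, but it must also withstand forgetting.

\subsection{Organization}
Section~\ref{sec:pre} defines the problem and the constants $\alpha_\sM$.
Section~\ref{sec:reduction} gives the reduction.
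Section~\ref{sec:alg} gives the matching algorithms, and Section~\ref{sec:bound} proves the bound $0.55$.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
We write $[n]=\{1,\dots,n\}$.
For $\bx\in(k+1)^V$, let $\supp(\bx)=\{j: x(j)\neq0\}$.
We identify $\bx$ with the set of pairs $\{(j,x(j)):j\in\supp(\bx)\}$, so that the usual order on $(k+1)^V$ is inclusion.
For a set function $g$, we write $g(\tau\mid X)=g(X\cup\{\tau\})-g(X)$.

\subsection{Adaptive submodular functions}
Let $\phi\in[k]^V$ be random.
An \emph{observation} is an $\bx\in(k+1)^V$ with $\Pr[\bx\subseteq\phi]>0$.
For a nonnegative function $f$ on observations, define
\[
\Delta(j\mid\bx)=\E\bigl[f(\bx\cup\{(j,\phi(j))\})-f(\bx)\bigm|\bx\subseteq\phi\bigr].
\]
This is zero for $j\in\supp(\bx)$.
We call $f$ \emph{adaptive monotone submodular} if
\[
\Delta(j\mid\bx)\ge\Delta(j\mid\bx')\ge0\qquad\text{for all $j$ and all observations $\bx\subseteq\bx'$.}
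\]
The objective in~\cite{Golovin2011} may also depend on unobserved labels.
Taking its conditional expectation given $\bx$ reduces it to our form, and preserves all marginal values and policy values.

An \emph{instance} $I$ consists of a partition of $V$ into nonempty parts $P_1,\dots,P_n$, a prior, and an adaptive monotone submodular $f$.
All data are rational.
The prior is given as a list of realizations with their probabilities, and $f$ is given by a circuit.
Thus $\Delta$ can be computed in time polynomial in the encoding length $|I|$.
The \emph{value} of a policy is its expected gain, and $\OPT_\sM(I)$ is the largest value in model $\sM\in\{\sF,\sR,\sP\}$.

Let $\caY_i$ be the set of observations whose support is disjoint from $P_i$.
A \emph{greedy rule} $\gamma$ specifies an element $\gamma(\by,i)\in\argmax_{j\in P_i}\Delta(j\mid\by)$ for each $i\in[n]$ and $\by\in\caY_i$.

\begin{definition}\label{def:alpha}
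A policy is \emph{$\gamma$-greedy with forgetting} if, whenever it visits $P_i$ with current observation $\bx$, it either skips the part or selects $\gamma(\by,i)$ for some $\by\subseteq\bx$.
Let $\GR_\sM(I,\gamma)$ be the largest value of such a policy in model $\sM$, and put
\[
\alpha_\sM=\inf\left\{\frac{\GR_\sM(I,\gamma)}{\OPT_\sM(I)}: \OPT_\sM(I)>0,\ \gamma\text{ is a greedy rule for }I\right\}.
\]
\end{definition}

\begin{lemma}[\cite{Golovin2011m,Tang2020}]\label{lem:half}
In each model, the policy that always takes $\by=\bx$, using any fixed order in model $\sF$, has value at least $\OPT_\sM(I)/2$.
\end{lemma}
\begin{proof}
Fix the order, and let $\bx_i$ be the observation of this policy just before $P_i$.
After it finishes, run an optimal policy from scratch, ignoring the constraint.
By adaptive monotonicity, the combined value is at least that of the optimal policy.
By adaptive submodularity, its selection from $P_i$ adds at most $\E[\max_{j\in P_i}\Delta(j\mid\bx_i)]$, which is the expected greedy gain in $P_i$.
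Sum over $i$, and in model $\sR$ average over the order.
\end{proof}

\subsection{Hardness of covering}
An instance of $(L,\beta)$-\textsc{Cover} consists of a finite set $\Omega$, a family of subsets of $\Omega$, and an integer $b$.
It is a \emph{yes-instance} if $b$ of the sets cover $\Omega$.
It is a \emph{no-instance} if any $Lb$ of the sets leave at least a $\beta$ fraction of $\Omega$ uncovered.

\begin{theorem}[\cite{Feige1998,Feige2004,Manurangsi2020}]\label{thm:cover}
For every integer $L\ge1$, there is $\beta>0$ such that $(L,\beta)$-\textsc{Cover} is NP-hard.
Under randomized Gap-ETH, $(1,1/3)$-\textsc{Cover} cannot be solved in time $h(b)$ times a polynomial, for any function $h$.
\end{theorem}

The first statement is the form of Feige's theorem used by Feige, Lov\'asz, and Tetali~\cite{Feige2004}: in their no-instances, any $x\le Lb$ sets leave a fraction at least $(1-1/b)^x-\epsilon$ uncovered.
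The second is the gap underlying the $(1-1/e+\epsilon)$-hardness of maximum coverage with perfect completeness in~\cite{Manurangsi2020}.

\section{Hardness of beating greedy with forgetting}\label{sec:reduction}
Our main result is the following reduction.

\begin{theorem}\label{thm:reduction}
Fix a model $\sM$, an instance $I$ with $n$ parts and $0\le f\le1$, a greedy rule $\gamma$, and a rational $\delta\in(0,1)$.
Let $L=\lceil 8n/\delta^2\rceil$ if $\sM=\sR$, and $L=1$ otherwise.
For every fixed $\beta\in(0,1)$, there is a polynomial-time map from instances of $(L,\beta)$-\textsc{Cover} to instances $I'$ with $n+L+Lb$ parts and a constant number of labels, such that
\begin{align*}
\OPT_\sM(I')&\ge\OPT_\sM(I)-4\delta&&\text{for yes-instances,}\\
\OPT_\sM(I')&\le\GR_\sM(I,\gamma)+5\delta&&\text{for no-instances.}
\end{align*}
If $f$ is a weighted coverage function of element--label pairs, then so is the objective of $I'$.
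\end{theorem}

In $I'$, selecting an element will draw a random \emph{card}, which stands for an element of $I$.
We first define the cards, then the words that hide them, and finally the instance.
All parameters below are constants independent of the covering instance.

\subsection{Cards and tokens}
The cards of part $i$ are the \emph{plain cards} $\card{j}$ for $j\in P_i$ and the \emph{greedy cards} $\card{i,\by}$ for $\by\in\caY_i$.
Put $\el\card{j}=j$ and $\el\card{i,\by}=\gamma(\by,i)$.
A \emph{card token} is a pair $\tau=(c,\lambda)$ of a card and a label $\lambda\in[k]$, and we put $\pair(\tau)=(\el(c),\lambda)$.
It is plain or greedy according to its card.
There are also $q=L+\lceil L/\delta\rceil$ \emph{trigger tokens} $z_t$, indexed by $t\in\mathbb{Z}_q$.
Let $N$ be the total number of tokens.

A plain token \emph{touches} every part.
A token with card $\card{i,\by}$ touches part $i$ and every part that meets $\supp(\by)$.
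A trigger token touches no part.
For a set $X$ of tokens, let $\ba(X)$ be the set of pairs of its card tokens.
We consider only sets $X$ for which $\ba(X)$ is an observation of $I$.
A card is \emph{drawn} in $X$ if it belongs to a token of $X$.

We define a multigraph on the tokens.
Join every two distinct tokens by $2N$ parallel edges.
For every ordered pair $(\tau,\tau')$ of distinct greedy tokens, where $\tau$ has card $\card{i,\by}$ and $\pair(\tau')\notin\by$, add one \emph{conflict edge} between them.
Each token now meets at most $2N^2-2$ edges.
Add loops so that each greedy token meets $2N^2+2N$ edges and each other token meets $2N^2$.

Let $g(X)$ be the number of edges that meet $X$.
For $\tau\notin X$,
\begin{equation}\label{eq:g}
g(\tau\mid X)=2N(N-|X|)+
\begin{cases}
2N-\kappa(\tau,X)&\text{if $\tau$ is greedy,}\\
0&\text{otherwise,}
\end{cases}
\end{equation}
where $\kappa(\tau,X)\le2N-2$ is the number of conflict edges between $\tau$ and $X$.
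Set
\[
\eta=\frac{\delta}{(n+L)(2N^2+2N)},\qquad\theta=1-\frac\eta2.
\]
The objective of $I'$ will be $f(\ba(X))+\eta g(X)$.
The expected gain from drawing a card $c$ is then
\[
\mu(c\mid X)=\Delta(\el(c)\mid\ba(X))+\eta\,\E\bigl[g\bigl((c,\phi(\el(c)))\mid X\bigr)\bigm|\ba(X)\subseteq\phi\bigr]\in[0,2].
\]

\begin{lemma}\label{lem:cards}
\begin{enumerate}
\item[(a)] If $X\subseteq X'$, then $\mu(c\mid X')\le\mu(c\mid X)$.
If moreover $X\ne X'$ and $c$ is not drawn in $X$, then $\mu(c\mid X')\le\mu(c\mid X)-\eta$.
\item[(b)] Suppose that no token of $X$ touches part $i$, and let $\ba=\ba(X)$.
Then $\ba\in\caY_i$, and $\mu^*=\mu(\card{i,\ba}\mid X)$ satisfies $\mu(c\mid X)\le\mu^*$ for every card $c$ of part $i$.
If $c$ is plain, or $c=\card{i,\by}$ with $\ba\not\subseteq\by$, then $\mu(c\mid X)\le\theta\mu^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $c$ is drawn in $X$, both sides are zero.
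Suppose that it is not, and that $X\neq X'$.
The first term of $\mu$ does not increase.
By~\eqref{eq:g}, $g((c,\lambda')\mid X')\le g((c,\lambda)\mid X)-2$ whenever $(c,\lambda')\notin X'$, for all labels $\lambda$.
If $(c,\lambda')\in X'$, the left side is zero and the inequality still holds.
So the second term drops by at least $\eta$.

(b) The set $X$ contains no plain token and no token of part $i$, so $\ba\in\caY_i$.
The card $\card{i,\ba}$ maximizes the first term of $\mu$.
Let $\tau$ have card $\card{i,\by}$.
Every greedy token of $X$ has a card $\card{i',\by'}$ with $\supp(\by')\cap P_i=\emptyset$, so $\pair(\tau)\notin\by'$.
Therefore
\[
\kappa(\tau,X)=\#\{\text{greedy }\tau'\in X\}+\#\{\text{greedy }\tau'\in X:\pair(\tau')\notin\by\}.
\]
The last count is zero for $\by=\ba$, and is positive if $\ba\not\subseteq\by$.
Also, by~\eqref{eq:g}, a plain token has a smaller marginal value than every greedy token outside $X$.
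Hence $\mu(c\mid X)\le\mu^*$ always, and in the two listed cases $\mu(c\mid X)\le\mu^*-\eta\le\theta\mu^*$, since $\mu^*\le2$.
\end{proof}

\subsection{Words}
Fix a part $i$, and consider finite words $\sigma=\by_1\cdots\by_h$ over the alphabet $\caY_i$.
For a set $\ba$ of pairs, let $\sigma|\ba$ be obtained by deleting the longest suffix of $\sigma$ all of whose letters contain $\ba$.
Thus $\sigma|\emptyset$ is the empty word.
Define the \emph{depth} by
\[
d(\text{empty word})=0,\qquad d(\sigma\by)=d(\sigma|\by)+1.
\]
Choose $H\ge1$ with $\theta^H\le\delta/n$.
A word is \emph{admissible} if all its prefixes, including itself, have depth at most $H$, and no letter is contained in the next letter.

For $\ba\in\caY_i$, an \emph{$\ba$-cell} is a class of admissible words with a common value $\rho$ of $\sigma|\ba$.
The word $\rho$ belongs to the cell, and we call it the \emph{root}.
It is empty or its last letter does not contain $\ba$.

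\begin{lemma}\label{lem:words}
\begin{enumerate}
\item[(a)] There are finitely many admissible words.
\item[(b)] Let $C$ be an $\ba$-cell with root $\rho$ and $|C|>1$.
Every word of $C\setminus\{\rho\}$ has depth at least $d(\rho)+1$.
Every longest word of $C$ ends in $\ba$ and has depth $d(\rho)+1$.
\item[(c)] A longest word of any $\ba$-cell has depth $H$ or ends in a letter contained in $\ba$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise, K\H{o}nig's lemma gives an infinite word $\by_1\by_2\cdots$ whose prefixes $\sigma_1,\sigma_2,\dots$ are all admissible.
Let $\by$ be inclusion-minimal among the letters that occur infinitely often.
Let $h<h'$ be consecutive occurrences of $\by$, so late that all letters from position $h$ on occur infinitely often.

We claim that $\sigma_{t-1}|\by_t$ has length at least $h$ for $h<t\le h'$.
If $t<h'$, minimality gives $\by_t\not\subseteq\by$, so position $h$ is not deleted.
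If $t=h'$, admissibility gives $\by\not\subseteq\by_{h+1}$, so $h+1<h'$ and position $h+1$ is not deleted.
By induction on $t$, the claim yields $d(\sigma_t)>d(\sigma_h)$.
Thus the depth increases from each late occurrence of $\by$ to the next, a contradiction.

(b) A word of $C\setminus\{\rho\}$ has the form $\sigma\by$ with $\sigma\in C$ and $\by\supseteq\ba$.
A letter containing $\by$ also contains $\ba$, so $\sigma|\by\in C$.
Induction on the length gives $d(\sigma\by)\ge d(\rho)+1$, with equality if $\by=\ba$.
In particular, $d(\rho)+1\le H$.
If $\by\ne\ba$, then $\by\not\subseteq\ba$, so $\sigma\by\ba$ is admissible and is a longer word of $C$.

(c) By (b), we may assume $C=\{\rho\}$.
Then $\rho\ba$ is not admissible.
Its depth is $d(\rho)+1$, so either $d(\rho)=H$ or the last letter of $\rho$ is contained in $\ba$.
\end{proof}

Let $K$ bound the number of admissible words for every part, and put
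\[
\xi=\min\{\delta/n,\ \theta^H\eta/2\},\qquad B=\lceil K/\xi\rceil.
\]
A \emph{random word} is an admissible word chosen with probability proportional to $B^{\text{length}}$.
Conditioned on any cell, it is a longest word of that cell with probability at least $1-\xi$.

\subsection{Main reduction}
The instance $I'$ has three kinds of parts.
In model $\sP$, they are visited in the order in which we list them.
Its random labels are determined by the labels $\phi$ of $I$ and by the further random variables below, which are independent unless stated otherwise.

\paragraph{Key parts.}
Choose $r$ with $(1-\beta)^r\le\delta$.
Draw uniform points $\omega_1,\dots,\omega_r\in\Omega$ and uniform \emph{shares} $s_1,\dots,s_r\in\mathbb{Z}_q$.
The \emph{secret} is $s=s_1+\dots+s_r$, as in standard additive secret sharing.
There are $Lb$ key parts, each with one element for every set $S$ of the covering instance.
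Its label is the vector whose $h$th entry is $s_h$ if $\omega_h\in S$, and a blank otherwise.
These elements yield no token.

\paragraph{Trigger parts.}
There are $L$ trigger parts, each with one element for every $t\in\mathbb{Z}_q$.
This element yields the token $z_t$.
Its label says whether $t=s$.
If so, we call the element \emph{true}, and its label also lists all the words $\sigma_e$ defined next.

\paragraph{Main parts.}
For $i\in[n]$, the main part $P'_i$ consists of $m$ \emph{copies} of each $j\in P_i$.
Each copy $e$ has its own random word $\sigma_e$ over $\caY_i$.
We take $m$ so large that, with probability at least $1-\delta$, every $j\in V$ has a copy whose word is empty.
For a copy $e$ of $j$, define
\[
c_e(\sigma)=
\begin{cases}
\card{j}&\text{if $\sigma$ is empty,}\\
\card{i,\by}&\text{if $\sigma$ ends in $\by$.}
\end{cases}
\]
Using its own coin, the copy is \emph{live} with probability $\theta^{d(\sigma_e)}$.
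A copy that is not live has a blank label and yields no token.
A live copy yields the token $\tau=(c,\phi(\el(c)))$, where $c=c_e(\sigma_e)$.
Its label consists of $\tau$ and a report on every copy $e'$.
The report is $\sigma_{e'}$ if $\tau$ touches the part of $e'$, and is $\sigma_{e'}|\{\pair(\tau)\}$ otherwise.

\paragraph{Objective.}
For an observation $\bx$ of $I'$, let $X$ be the set of tokens it has yielded, and put
\[
f'(\bx)=f(\ba(X))+\eta g(X).
\]
There are $O(|\Omega|^r)$ realizations and a constant number of labels, so $I'$ can be written down in polynomial time.
Since $g$ is a coverage function, $f'$ is one whenever $f$ is.

\begin{lemma}\label{lem:AS}
The function $f'$ is adaptive monotone submodular.
\end{lemma}
\begin{proof}
We first describe the posterior at an observation $\bx$ with token set $X$ and $\ba=\ba(X)$.
The event that $\bx$ occurs is the intersection of the event $\ba\subseteq\phi$, an event on the points and shares, and one event on the word and coin of each copy.
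Hence these groups of variables remain independent given $\bx$.

Call part $i$ \emph{exposed} if a token of $X$ touches it or $z_s\in X$.
Let $e\in P'_i$ be unselected.
If part $i$ is exposed, then $\sigma_e$ is known.
Otherwise, the reports give $\sigma_e|\{a\}$ for each $a\in\ba$.
This is equivalent to knowing $\sigma_e|\ba$, which is the longest of these words and determines the others.
In both cases, $\sigma_e$ is a random word conditioned on a set $C_e(\bx)$, which is a singleton or an $\ba$-cell.
The coin of $e$ has not been observed.
Therefore
\begin{equation}\label{eq:marginal}
\Delta'(e\mid\bx)=\E\bigl[w_X(\sigma_e)\bigm|\sigma_e\in C_e(\bx)\bigr],
\qquad w_X(\sigma):=\theta^{d(\sigma)}\mu(c_e(\sigma)\mid X),
\end{equation}
where $\Delta'$ denotes marginal values in $I'$.
A key element has marginal value zero, and a trigger element has marginal value $\eta g(z_t\mid X)$.
All these values are nonnegative, and the last two are nonincreasing in $\bx$.

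Now let $\bx\subseteq\bx'$ have token sets $X\subseteq X'$, and let $e\in P'_i$ be unselected in $\bx'$.
Then $C_e(\bx')\subseteq C_e(\bx)$.
If these sets are equal, $\Delta'(e\mid\bx')\le\Delta'(e\mid\bx)$ follows from~\eqref{eq:marginal} and Lemma~\ref{lem:cards}(a).

Otherwise $X'\ne X$, part $i$ is not exposed at $\bx$, and $C=C_e(\bx)$ is an $\ba$-cell with more than one word.
Let $\rho$ be its root, and put $\nu=\theta^{d(\rho)+1}\mu(\card{i,\ba}\mid X)\le2$.
By Lemmas~\ref{lem:cards}(b) and~\ref{lem:words}(b), we have $w_X\le\nu$ on $C\setminus\{\rho\}$, with equality on the longest words.
The root is empty or ends in a letter not containing $\ba$, so the last assertion of Lemma~\ref{lem:cards}(b) gives $w_X(\rho)\le\nu$ as well.
No card of part $i$ is drawn in $X$, so Lemma~\ref{lem:cards}(a) gives $w_{X'}\le\nu-\theta^H\eta$ on $C$.
Thus
\[
\Delta'(e\mid\bx')\le\nu-\theta^H\eta\le(1-\xi)\nu\le\Delta'(e\mid\bx).\qedhere
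\]
\end{proof}

\begin{lemma}\label{lem:key}
For a no-instance, every policy selects a true trigger element with probability at most $2\delta$.
\end{lemma}
\begin{proof}
At any moment, let $u\ge\beta$ be the fraction of $\Omega$ not covered by the selected sets, and let $h$ be the number of unseen shares.
Given the past, the points of the unseen shares are independent and uniform on the uncovered set.
If a selection changes $u$ to $u'$, each of these shares remains unseen with probability $u'/u$, independently.
Since
\[
\Bigl(1-\frac{u'}u\Bigr)+\frac{u'}u\Bigl(1-\frac\beta{u'}\Bigr)=1-\frac\beta u,
\]
the process $(1-\beta/u)^h$, with $0^0=1$, is a nonnegative martingale.
It starts at $(1-\beta)^r\le\delta$ and equals $1$ when $h=0$.
So all shares are seen with probability at most $\delta$.

While a share is unseen and no true trigger has been selected, $s$ is uniform on the values not yet tried.
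At most $L$ values can be tried, so the probability of a success during this time is at most $L/(q-L)\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Lemma~\ref{lem:AS}, $I'$ is an instance.

\emph{Yes-instances.}
Consider the event that $b$ key parts are visited before some trigger part, which is visited before every main part.
It can be ensured in models $\sF$ and $\sP$.
In model $\sR$, give the parts independent uniform arrival times in $[0,1]$, and let $\zeta=\delta/(2n)$, so that $L\zeta\ge4/\delta$.
A main part arrives by time $2\zeta$ with probability at most $\delta$.
Fewer than $b$ key parts arrive by time $\zeta$ with probability at most $4/(Lb\zeta)\le\delta$, by Chebyshev's inequality.
No trigger part arrives in $(\zeta,2\zeta]$ with probability $(1-\zeta)^L\le\delta$.
So the event has probability at least $1-3\delta$, and it is independent of the relative order of the main parts.

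On this event, the player selects a cover, computes $s$, selects a true trigger, and learns all the words.
With probability at least $1-\delta$, every $j\in V$ has a copy with the empty word.
Such a copy is live and yields the pair $(j,\phi(j))$.
The player can then simulate an optimal policy for $I$.
Both events are independent of $\phi$, so the value is at least $\OPT_\sM(I)-4\delta$.

\emph{No-instances.}
Fix a policy for $I'$.
Say that it \emph{escapes} when it selects a true trigger, or selects a live copy whose card is not of the form $\card{i,\by}$ with $\by\subseteq\ba$, where $\ba=\ba(X)$ is evaluated just before the selection.
Before an escape, every exposed part has already been visited, by induction.
So when the policy selects a copy $e\in P'_i$, the word $\sigma_e$ is a random word conditioned on an $\ba$-cell.
By Lemma~\ref{lem:words}(c), this selection is an escape with probability at most $\xi+\theta^H\le2\delta/n$.
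Together with Lemma~\ref{lem:key}, this bounds the probability of an escape by $4\delta$.

We simulate the policy by a policy for $I$.
The simulator samples the points, shares, words, and coins itself.
In model $\sR$, it also samples the positions of the key and trigger parts.
When a live copy with card $\card{i,\by}$, $\by\subseteq\ba$, is selected, it selects $\gamma(\by,i)$ in $I$ and computes the label of the copy.
When no live copy is selected from $P'_i$, it skips $P_i$.
It stops at the first escape.
The simulator is $\gamma$-greedy with forgetting.
Since $0\le f\le1$, the final token set $X$ of the original policy satisfies
\[
\E[f(\ba(X))]\le\GR_\sM(I,\gamma)+4\delta.
\]
Finally, $|X|\le n+L$, and hence $\eta g(X)\le\delta$.
\end{proof}

\begin{corollary}\label{cor:hard}
In every model $\sM$ and for every $\epsilon>0$, it is NP-hard to approximate $\OPT_\sM$ within a factor $\alpha_\sM+\epsilon$.
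No randomized polynomial-time policy achieves this ratio unless $\mathrm{NP}\subseteq\mathrm{BPP}$, and no nonuniform one does unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{corollary}
\begin{proof}
Choose $(I,\gamma)$ with ratio below $\alpha_\sM+\epsilon/2$, and scale $f$ into $[0,1]$.
Apply Theorems~\ref{thm:cover} and~\ref{thm:reduction} with a sufficiently small $\delta$.
Since $0\le f'\le2$ on feasible observations, the value of a policy can be estimated to any constant accuracy by simulation.
This estimate distinguishes the two cases.
\end{proof}

\section{Optimal algorithms}\label{sec:alg}
We now match Corollary~\ref{cor:hard} in each model.

\subsection{Random order}
A \emph{plan} is a sequence $\pi=(Q_1,\dots,Q_n)$, where each $Q_t$ is a subset of $[t-1]$ or the symbol \textsc{skip}.
It says which earlier steps are remembered at step $t$, and it has a description of $O(n^2)$ bits.
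Let $\Pi_n$ be the set of plans.

\begin{algorithm}[h]
\caption{Greedy with oblivious forgetting}\label{alg:plan}
\begin{algorithmic}[1]
\REQUIRE A distribution $\Sigma$ on $\Pi_n$.
\STATE Sample $(Q_1,\dots,Q_n)$ from $\Sigma$.
\FOR{$t=1,\dots,n$}
\STATE Receive the next part $P_i$.
\IF{$Q_t\neq\textsc{skip}$}
\STATE Let $\by$ consist of the pairs observed at the steps in $Q_t$.
\STATE Select $\gamma(\by,i)$ and observe its label.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:random}
For every $n$, there is a distribution $\Sigma_n$ on $\Pi_n$ for which Algorithm~\ref{alg:plan} has value at least $\alpha_\sR\OPT_\sR(I)$, for every instance $I$ with $n$ parts and every greedy rule.
For every $\epsilon>0$, the ratio $\alpha_\sR-\epsilon$ is achieved in polynomial time with polynomial advice depending only on $|I|$.
The ratio $\alpha_\sR+\epsilon$ cannot be achieved in this way unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.
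\end{theorem}

The definition of $\alpha_\sR$ lets the policy depend on the instance and on the labels it sees.
The next lemma removes both dependencies.
For a pair $(I,\gamma)$ with $n$ parts and $\OPT_\sR(I)>0$, let $v(I,\gamma)\in[0,1]^{\Pi_n}$ list the values of all plans, divided by $\OPT_\sR(I)$.

\begin{lemma}\label{lem:sum}
Every convex combination of such vectors has a coordinate that is at least $\alpha_\sR$.
\end{lemma}
\begin{proof}
By continuity, it suffices to consider $\bar v=\sum_h\lambda_hv(I_h,\gamma_h)$ with rational weights.
Scale the objectives so that $\OPT_\sR(I_h)=1$.
For each $h$ and each permutation of the $n$ parts, take $m$ independent copies of $I_h$ with the parts renumbered by that permutation.
Give each copy the weight $\lambda_h/(m\,n!)$, and call these copies \emph{components}.

We combine them into one instance $J$.
Its $i$th part is the Cartesian product of the $i$th parts of the components.
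The label of a tuple is the tuple of labels, and the objective is the weighted sum of the component objectives.
By independence, a marginal value in $J$ is the weighted sum of the component marginal values.
So $J$ is adaptive monotone submodular, and applying the rules $\gamma_h$ componentwise gives a greedy rule $\gamma_J$.

Every component sees its parts in uniformly random order, so the optimal policies of all components can be run simultaneously.
When one of them skips a part, we select an arbitrary element in that component and ignore its label.
By adaptive monotonicity, this does not reduce its value.
Hence $\OPT_\sR(J)\ge1$.

Fix an arrival order and a plan $\pi$.
Running $\pi$ on $J$ runs $\pi$ on each component.
Since all renumberings occur equally often, the gain has mean $\bar v(\pi)$.
It has variance $O(1/m)$, because the components are independent.
Every run of a $\gamma_J$-greedy policy with forgetting coincides with the run of some plan on the same order and labels.
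Its gain is therefore at most the maximum over plans, and the number of plans does not depend on $m$.
Thus
\[
\alpha_\sR\le\GR_\sR(J,\gamma_J)\le\max_\pi\bar v(\pi)+O(m^{-1/2}).
\]
Let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By Lemma~\ref{lem:sum}, the convex hull of the vectors $v(I,\gamma)$ is disjoint from the open convex set $\{w:w(\pi)<\alpha_\sR\text{ for all }\pi\}$.
A separating hyperplane has a nonnegative normal vector.
Normalizing it gives a probability vector $\Sigma_n$ with $\Sigma_n^\top v(I,\gamma)\ge\alpha_\sR$ for all $(I,\gamma)$.

For the second assertion, we use Adleman's counting argument~\cite{Adleman1978}.
Break ties lexicographically, and fix $n$ and the encoding length $\ell$.
Sample $\lceil\ell/\epsilon^2\rceil$ plans from $\Sigma_n$.
For a given instance, their average ratio is below $\alpha_\sR-\epsilon$ with probability at most $e^{-2\ell}$, by Hoeffding's inequality.
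There are at most $2^\ell$ instances, so one list works for all of them.
The advice consists of such a list for each $n\le\ell$, and the policy runs a uniformly random plan from the appropriate list.
The last assertion is Corollary~\ref{cor:hard}.
\end{proof}

\subsection{Free order}
\begin{theorem}\label{thm:free}
In model $\sF$, a policy of value at least $\alpha_\sF\OPT_\sF(I)$ can be computed in time $2^{O(n^2)}|I|^{O(1)}$.
Under randomized Gap-ETH, for any $\epsilon>0$ and any function $h$, no policy running in time $h(n)|I|^{O(1)}$ achieves the ratio $\alpha_\sF+\epsilon$.
\end{theorem}
\begin{proof}
Let $\gamma$ break ties lexicographically.
At each step, a $\gamma$-greedy policy with forgetting chooses a part and either a subset of the previous steps or \textsc{skip}.
There are $2^{O(n^2)}$ sequences of such choices.
A sequence and a realization in the support of the prior determine a history.
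So the tree of all histories has $2^{O(n^2)}|I|$ nodes, and backward induction finds a policy of value $\GR_\sF(I,\gamma)$.

For the lower bound, repeat the proof of Corollary~\ref{cor:hard} with $L=1$ and $\beta=1/3$.
The resulting instance has $b+O(1)$ parts, so the second statement of Theorem~\ref{thm:cover} applies.
\end{proof}

\subsection{Prescribed order}
An instance is \emph{deterministic} if $k=1$.
Its observations are the subsets of $V$, and every monotone submodular objective is adaptive monotone submodular.

\begin{theorem}\label{thm:prescribed}
We have $\alpha_\sP=1/2$.
The greedy policy attains this ratio, and approximation within $1/2+\epsilon$ is NP-hard even for weighted coverage functions.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:half} and Theorem~\ref{thm:reduction}, it suffices to give deterministic coverage instances whose ratios tend to $1/2$.
Take an $n\times n$ grid of points of weight $1/n$.
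Part $P_i$ contains an element $o_i$ covering column $i$.
For each $\ell\in[n]$, it also contains an \emph{ordinary} element $(i,\ell)$ covering the points of row $\ell$ in columns $\ell,\dots,n$.
The optimum is $n$.

Let $\by$ contain only ordinary elements, at most one from each of the parts $1,\dots,i-1$.
Let $\ell\le i$ be the first row not represented in $\by$.
Then $(i,\ell)$ has marginal value $(n-\ell+1)/n$, and no ordinary element has more.
The first $\ell-1$ points of column $i$ are covered, so $o_i$ does not have more either.
We may thus set $\gamma(\by,i)=(i,\ell)$, and define $\gamma$ by any maximizer elsewhere.
Every $\gamma$-greedy policy with forgetting then selects only ordinary elements, which together cover weight $(n+1)/2$.
\end{proof}

\section{An upper bound for random and free order}\label{sec:bound}
Theorem~\ref{thm:reduction} reduces hardness of approximation to finding one instance on which greedy fails.
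We now give an instance on which it fails in every order and with every pattern of forgetting.

\begin{theorem}\label{thm:055}
We have $1/2\le\alpha_\sR,\alpha_\sF<0.55$.
In both models, approximation within $0.55$ is NP-hard even for weighted coverage functions.
\end{theorem}

We first fix the weights.
Let $n$ be a large multiple of $5$, and put $t=4n/5$.
Define
\[
a(u)=
\begin{cases}
1&0\le u\le1/4,\\
1/(4u)&1/4<u\le1/2,\\
1/(4(1-u))&1/2<u<4/5,\\
0&4/5\le u\le1.
\end{cases}
\]
For each \emph{level} $\ell\in\{0,\dots,n-1\}$, write $u_\ell=\ell/n$ and $a_\ell=a(u_\ell)$.
Set $G_0=1$ and
\begin{equation}\label{eq:G}
G_{\ell+1}=G_\ell-\frac{G_\ell+u_\ell a_\ell}{n}\quad(\ell<t),\qquad G_\ell=G_t\quad(\ell>t).
\end{equation}
Finally, put $p_\ell=G_\ell-(1-u_\ell)a_\ell$.

\begin{lemma}\label{lem:weights}
For large $n$, the sequence $G_\ell$ is nonincreasing, $G_\ell\ge1/4$, $p_\ell\ge0$, and $\frac1n\sum_\ell G_\ell<0.5491$.
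\end{lemma}
\begin{proof}
Solving~\eqref{eq:G} and letting $n\to\infty$ gives
\[
G_t\to G^*=e^{-0.8}-\int_0^{0.8}e^{u-0.8}\,u\,a(u)\,du
=e^{-0.55}-\frac{e^{-0.3}}2+\frac14-\frac14\int_0^{0.3}\frac{e^{-x}}{0.2+x}\,dx.
\]
Since $e^{-x}\le1-x+x^2/2$, the last integral is at most $1.22\ln2.5-0.3075<0.8104$.
Hence $G^*>0.2539$, and $G_t>1/4$ for large $n$.
If some $G_\ell$ were nonpositive, all later terms would be nonpositive too.
So the sequence is positive, and by~\eqref{eq:G} it is nonincreasing.

For $u_\ell\le1/2$ we have $a_\ell\le1$, and induction in~\eqref{eq:G} gives $G_\ell\ge1-u_\ell$.
For $u_\ell>1/2$ we have $(1-u_\ell)a_\ell\le1/4$.
In both cases $p_\ell\ge0$.

Summing~\eqref{eq:G} over $\ell<t$, we obtain
\[
\frac1n\sum_\ell G_\ell=1-\frac45G_t-\frac1n\sum_\ell u_\ell a_\ell.
\]
The last average tends to $\int_0^{0.8}u\,a(u)\,du=\frac3{32}+\frac14(\ln2.5-0.3)>0.2478$.
The limit of the left side is thus below $1-0.8\cdot0.2539-0.2478=0.54908$.
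\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:055}]
The lower bound is Lemma~\ref{lem:half}.
For the rest, it suffices to construct a deterministic coverage instance with optimum $n$ and $\GR_\sF\le\sum_\ell G_\ell$.
The same bounds then hold in model $\sR$, and Lemma~\ref{lem:weights} and Theorem~\ref{thm:reduction} apply.

The universe consists of $n$ columns.
For every level $\ell$, each column has an \emph{$a$-point} of weight $a_\ell/n$ and a \emph{$p$-point} of weight $p_\ell/n$.
Since $a_\ell+p_\ell=G_\ell+u_\ell a_\ell$, equation~\eqref{eq:G} shows that the points of levels below $\ell$ in one column weigh at least $1-G_\ell$.
All the points in one column weigh $1-\frac45G_t\le1$.
Add one more point to each column to bring its weight to $1$.

Part $P_i$ contains an element $o_i$ covering column $i$, so the optimum is $n$.
It also contains an \emph{ordinary} element $(i,D)$ for every $D\subseteq[n]\setminus\{i\}$.
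This element has level $\ell=|D|$.
It covers the $p$-points of level $\ell$ in all columns, and the $a$-points of level $\ell$ in the columns outside $D$.
Its value is $p_\ell+(1-u_\ell)a_\ell=G_\ell$.

Ordinary elements of different levels cover disjoint sets.
If $(i',D')$ of level $\ell$ is already present, another element $(i,D)$ of that level adds at most
\begin{equation}\label{eq:stale}
a_\ell\,|D'\setminus D|/n\le a_\ell\min\{u_\ell,1-u_\ell\}\le1/4.
\end{equation}
Consider any $n$ or fewer ordinary elements.
The first element at each level $\ell$ contributes $G_\ell$.
Each further element can be charged to a different missing level $\ell'$, since $G_{\ell'}\ge1/4$.
So their value is at most $\sum_\ell G_\ell$.

It remains to choose a greedy rule that selects only ordinary elements.
For a set $\by$ of ordinary elements, let $U(\by)$ be the union of $D\cup\{i'\}$ over $(i',D)\in\by$.
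Suppose that $i\notin U(\by)$, and let $\ell$ be the least nonnegative integer that is not a level in $\by$.
An element of level $\ell-1$ contributes $\ell$ indices to $U(\by)$, so $\ell\le|U(\by)|\le n-1$.
Set $\gamma(\by,i)=(i,D)$ for some $D\subseteq U(\by)$ with $|D|=\ell$.

This element has marginal value $G_\ell$, which we claim is the largest in $P_i$.
An ordinary element of level at least $\ell$ has value at most $G_\ell$.
One of lower level has marginal value at most $1/4\le G_\ell$, by~\eqref{eq:stale}.
Since $i\notin U(\by)$, all points of column $i$ at levels below $\ell$ are covered, so $o_i$ has marginal value at most $G_\ell$.
This proves the claim.
In all other cases, let $\gamma$ choose any maximizer.

By induction, the observation $\bx$ of a $\gamma$-greedy policy with forgetting contains only ordinary elements, and $U(\bx)$ contains only indices of visited parts.
Indeed, the next part $i$ then lies outside $U(\by)$ for every $\by\subseteq\bx$, and the selected element adds only $i$ to $U(\bx)$.
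Hence $\GR_\sF\le\sum_\ell G_\ell$.
\end{proof}

\begin{remark}
Suppose that the protocol is repeated for $T$ rounds with fresh labels, and that $\alpha$-regret is measured against the best fixed policy.
A polynomial-time learner with expected $\alpha$-regret $|I|^{O(1)}T^{1-c}$, for some $c>0$, gives an $(\alpha-\epsilon)$-approximate policy on the instances above: simulate it for polynomially many rounds and use a random one.
So no such learner exists for $\alpha\ge0.55$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
In contrast, nonadaptive learners attain $\alpha=1-1/e$ against the best fixed set~\cite{Golovin2014}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Adleman1978} L.~Adleman, ``Two theorems on random polynomial time,'' in \emph{Proc.\ FOCS}, 1978.
\bibitem{Asadpour2016} A.~Asadpour and H.~Nazerzadeh, ``Maximizing stochastic monotone submodular functions,'' \emph{Management Science}, vol.~62, 2016.
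\bibitem{Buchbinder2020} N.~Buchbinder, M.~Feldman, Y.~Filmus, and M.~Garg, ``Online submodular maximization: Beating $1/2$ made simple,'' \emph{Mathematical Programming}, vol.~183, 2020.
\bibitem{Calinescu2011} G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak, ``Maximizing a monotone submodular function subject to a matroid constraint,'' \emph{SIAM Journal on Computing}, vol.~40, 2011.
\bibitem{Chen2026} S.~Chen, ``A tight oracle threshold for $k$-submodular maximization,'' arXiv:2610.26677, 2026.
\bibitem{Feige1998} U.~Feige, ``A threshold of $\ln n$ for approximating set cover,'' \emph{Journal of the ACM}, vol.~45, 1998.
\bibitem{Feige2004} U.~Feige, L.~Lov\'asz, and P.~Tetali, ``Approximating min sum set cover,'' \emph{Algorithmica}, vol.~40, 2004.
\bibitem{Fujii2016} K.~Fujii and H.~Kashima, ``Budgeted stream-based active learning via adaptive submodular maximization,'' in \emph{Proc.\ NIPS}, 2016.
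\bibitem{Golovin2011} D.~Golovin and A.~Krause, ``Adaptive submodularity: Theory and applications in active learning and stochastic optimization,'' \emph{Journal of Artificial Intelligence Research}, vol.~42, 2011.
\bibitem{Golovin2011m} D.~Golovin and A.~Krause, ``Adaptive submodular optimization under matroid constraints,'' arXiv:1101.4450, 2011.
\bibitem{Golovin2014} D.~Golovin, A.~Krause, and M.~Streeter, ``Online submodular maximization under a matroid constraint with application to learning assignments,'' arXiv:1407.1082, 2014.
\bibitem{Iwata2016} S.~Iwata, S.~Tanigawa, and Y.~Yoshida, ``Improved approximation algorithms for $k$-submodular function maximization,'' in \emph{Proc.\ SODA}, 2016.
\bibitem{Manurangsi2020} P.~Manurangsi, ``Tight running time lower bounds for strong inapproximability of maximum $k$-coverage, unique set cover and related problems (via $t$-wise agreement testing theorem),'' in \emph{Proc.\ SODA}, 2020.
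\bibitem{Papadimitriou2021} C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc, ``Online stochastic max-weight bipartite matching: Beyond prophet inequalities,'' in \emph{Proc.\ EC}, 2021.
\bibitem{Raghavendra2008} P.~Raghavendra, ``Optimal algorithms and inapproximability results for every CSP?'' in \emph{Proc.\ STOC}, 2008.
\bibitem{Roughgarden2018} T.~Roughgarden and J.~R. Wang, ``An optimal learning algorithm for online unconstrained submodular maximization,'' in \emph{Proc.\ COLT}, 2018.
\bibitem{Soma2019} T.~Soma, ``No-regret algorithms for online $k$-submodular maximization,'' in \emph{Proc.\ AISTATS}, 2019.
\bibitem{Streeter2008} M.~Streeter and D.~Golovin, ``An online algorithm for maximizing submodular functions,'' in \emph{Proc.\ NIPS}, 2008.
\bibitem{Tang2020} S.~Tang, ``Beyond pointwise submodularity: Non-monotone adaptive submodular maximization in linear time,'' arXiv:2008.05004, 2020.
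\bibitem{Vondrak2013} J.~Vondr\'ak, ``Symmetry and approximability of submodular maximization problems,'' \emph{SIAM Journal on Computing}, vol.~42, 2013.
\end{thebibliography}
\end{document}
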